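\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frk}{\mathfrak}
\newcommand{\Hil}{\mathcal{H}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the Cohomology of Symmetric Pairs and Kobayashi's Multiplicity-Free Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
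Kobayashi conjectured that a sufficiently regular derived functor module $A_{\frk q}(\lambda)$, with $\frk q$ of symmetric type, has multiplicity-free restriction to every symmetric subgroup.

In this paper we disprove the conjecture. We compute the branching laws of a family of such modules for the groups
\[
Sp_{2n}(\RR)\ (n\text{ even}),\quad SU(n,n),\quad Spin^*(4n),\quad Spin(2,m),\quad E_{7(-25)},
\]
and show that the multiplicity of the most continuous spectrum is the size of a kernel in the non-abelian cohomology of an involution. This size is a binomial coefficient. It does not depend on $\lambda$, and it can grow exponentially with the rank.
\end{abstract}

\tableofcontents

\section{Introduction}

A unitary representation is called \textbf{multiplicity-free} if its commutant is commutative. We study this property for the restrictions of the unitary representations $\overline{A_{\frk q}(\lambda)}$ of a real reductive group $G$ to a symmetric subgroup $H$. Here $\frk q=\frk l_\CC+\frk u$ is a parabolic subalgebra of $\frk g_\CC$ stable under the Cartan involution, $\lambda$ is a character of $\frk l$, and the bar denotes unitary completion. One says that $\frk q$ is of \textbf{symmetric type} if $(\frk g,\frk l)$ is a symmetric pair.

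The holomorphic discrete series of scalar type are of this form, and Kobayashi proved that their restrictions to all symmetric subgroups are multiplicity-free \cite{Kob08}. He then conjectured that holomorphy is not needed.

\begin{conjecture}[{\cite[Conjecture 4.2]{Kob11}}]\label{conj}
Let $(G,H)$ be a reductive symmetric pair and let $\frk q$ be of symmetric type. Then $\overline{A_{\frk q}(\lambda)}|_H$ is multiplicity-free for all sufficiently regular $\lambda$.
\end{conjecture}

Apart from highest weight modules, the evidence for the conjecture comes from explicit branching laws for indefinite orthogonal groups, see \cite[\S4]{Kob11} and \cite{KO03}. The weaker assertion that the multiplicities are bounded is now known by \cite{Kob22}, see also \cite{Kit21}. To our knowledge, Conjecture \ref{conj} itself has remained open. We show that it is false.

Let $G$ be the conformal group of a simple Euclidean Jordan algebra $J$ of rank $n\ge2$, and let $H$ be the Levi factor of its Siegel parabolic subgroup. Then $H$ is the full fixed group of an involution of $G$. Each decomposition $n=p+q$ determines a parabolic subalgebra $\frk q_p$ of symmetric type, a ray of characters $\lambda_\ell$ $(\ell=0,1,2,\dots)$ in the good range, and an involution $\theta$ of $H$. The cases we treat are listed in Table \ref{table}. They include all the simple Lie algebras of tube type and real rank at least $2$, except $\frk{sp}_{2n}(\RR)$ with $n$ odd.

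\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
$G$ & $n$ & $\frk h$ & $\frk l$ & $\frk h^\theta$\\ \hline
$Sp_{2n}(\RR)$ & even & $\frk{gl}_n(\RR)$ & $\frk u(p,q)$ & $\frk{so}(p,q)$\\
$SU(n,n)$ & $\ge2$ & $\frk{sl}_n(\CC)\oplus\RR$ & $\frk s(\frk u(p,q)\oplus\frk u(q,p))$ & $\frk{su}(p,q)$\\
$Spin^*(4n)$ & $\ge2$ & $\frk{gl}_n(\mathbb H)$ & $\frk u(2p,2q)$ & $\frk{sp}(p,q)$\\
$Spin(2,m)$, $m\ge3$ & $2$ & $\frk{so}(1,m-1)\oplus\RR$ & $\frk{so}(2,m-2)\oplus\frk{so}(2)$ & $\frk{so}(1,m-2)$\\
$E_{7(-25)}$ & $3$ & $\frk e_{6(-26)}\oplus\RR$ & $\frk e_{6(-14)}\oplus\frk{so}(2)$ & $\frk f_{4(-20)}$\\ \hline
\end{tabular}
\caption{The counterexamples $(0<p<n)$}\label{table}
\end{table}

Our results are collected in the following theorem (see Theorem \ref{main}).

\begin{theorem}\label{intro}
Let $(G,H)$ be as in Table \ref{table}, let $0\le p\le n$ and $\ell\ge0$, and put $\pi=\overline{A_{\frk q_p}(\lambda_\ell)}$.
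\begin{itemize}
\item Up to a twist by a sign character, $\pi|_H$ is isomorphic to $L^2(H/H^\theta)$.
\item Up to the same twist, almost every spherical unitary principal series of $H$ occurs in $\pi|_H$ with multiplicity exactly $\binom np$.
\item If $0<p<n$, then $\pi|_H$ is not multiplicity-free for any $\ell$. In particular, Conjecture \ref{conj} is false.
\end{itemize}
\end{theorem}

\subsection{Outline of the Method}

The obstruction we use comes from Carmeli's work on Gelfand pairs \cite{Car15}. For a reductive group with an involution $\theta$, he considers the $\theta$-cohomology classes of the centralizer of a maximal $\theta$-split and $\RR$-split torus which become trivial in the whole group. He shows that these classes count the open orbits in a parabolic quotient, and that a non-trivial one forces higher multiplicities in the principal series.

Our point is to apply this obstruction not to the given pair $(G,H)$, but to a second pair $(H,H^\theta)$ which is determined by $\frk q$. When $A_{\frk q}(\lambda)$ is holomorphic, the second pair is Riemannian and the obstruction vanishes. Otherwise the classes are the ways to distribute $p$ positive and $q$ negative signs among $n$ places.

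To turn this count into a multiplicity, we realize $A_{\frk q_p}(\lambda_\ell)$ as a quotient of a degenerate principal series. The Fourier transform on the open Bruhat cell then identifies its Hilbert space with the $L^2$-space of the elements of signature $(p,q)$ in $J$. Finally we apply the Plancherel theorem of van den Ban and Schlichtkrull.

The representations we use are not new. The constituents of these degenerate principal series were studied by Johnson \cite{Joh92}, Sahi \cite{Sah93} and \O rsted--Zhang \cite{OZ95}. Models of this kind on open orbits go back to Kashiwara--Vergne \cite{KV79a}, who treated the unitary axis, and to Sahi--Stein \cite{SS90}. Sections 5 and 6 overlap with these works. We give full proofs because we need a precise statement for arbitrarily regular $\lambda$. The proof of Lemma \ref{transition} follows the method of \cite{BOO96}, and Lemma \ref{signature} is an elementary form of the relation between $K$-types and singular spectrum found in \cite{KV79b}. What we claim as new is the resulting multiplicity formula for these modules and the disproof of the conjecture.

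\subsection{Structure of the Paper}

In section 2 we fix notation.

In section 3 we state the known results on which we rely.

In section 4 we compute the cohomological obstruction for the pair $(H,H^\theta)$.

In section 5 we locate $A_{\frk q_p}(\lambda_\ell)$ in a degenerate principal series.

In section 6 we restrict it to the Siegel parabolic subgroup.

In section 7 we deduce Theorem \ref{intro}.

\section{Definitions and Notation}

The following notation and facts are standard, see \cite{FK94}.

\begin{itemize}
\item $J$ is a simple Euclidean Jordan algebra of rank $n\ge2$, with unit $e$, trace form $\langle\,,\rangle$, determinant $\det$, and quadratic representation $Q(x)y=2x(xy)-x^2y$.
\item $c_1,\dots,c_n$ is a Jordan frame and $J=\bigoplus_{i\le j}J_{ij}$ is its Peirce decomposition. We put $d=\dim J_{12}$ and $\varrho=1+d(n-1)/2=\dim J/n$.
\item $\Omega_p$ is the set of elements of $J$ with $p$ positive and $q=n-p$ negative eigenvalues, and $\xi_p=\sum_{j\le p}c_j-\sum_{j>p}c_j$.
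\item $\frk g=\frk n^-\oplus\frk h\oplus\frk n$ is the conformal algebra of $J$, with $\frk n=J$. The summands are the eigenspaces of an element $E$, for the eigenvalues $-1,0,1$. We write $X=X_-+X_0+X_+$ accordingly.
\item $\tau$ is a Cartan involution, with decomposition $\frk g=\frk k\oplus\frk p$, such that $(c_j,E_j,-\tau c_j)$ are commuting $\frk{sl}_2$-triples and $\sum E_j=2E$. The $E_j$ span a maximal split subspace $\frk a$. The element $E_j$ acts on $J$ as multiplication by $2c_j$.
\item $B$ is the invariant form on $\frk g$ with $B(E_j,E_j)=2$.
\item $G$ is the group of real points of the simply connected complex group with Lie algebra $\frk g_\CC$. It is connected. We put $K=G^\tau$, $H=Z_G(E)$, $P=HN$ and $P^-=HN^-$. The group $H$ is the fixed group of the involution $\Ad(\exp\pi iE)$.
\item The $H$-orbits in $J$ are the sets of elements of a given signature. The adjoint of $h\in H$ on $J$ is $h^*=\tau(h)^{-1}$.
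\item $\omega=B(E,\cdot)$ is the fundamental weight attached to $P$, and $\chi:H\to\RR^\times$ is the corresponding algebraic character. We have $\det(hx)=\chi(h)^2\det x$, and $h$ multiplies Lebesgue measure on $J$ by $|\chi(h)|^{2\varrho}$.
\end{itemize}

Put $Z_j=c_j+\tau c_j$, and extend the span $\frk b$ of the $Z_j$ to a Cartan subalgebra $\frk t=\frk b\oplus(\frk t\cap\frk h)$ of $\frk k$. Define $\gamma_j\in i\frk t^*$ by $\gamma_j(Z_k)=-2i\delta_{jk}$ and $\gamma_j|_{\frk t\cap\frk h}=0$. These are orthogonal non-compact roots of squared length $2$. The non-zero restrictions of roots to $\frk b$ are as follows.
\begin{itemize}
\item In $\frk p_\CC$: $\pm\gamma_j$ with multiplicity $1$, and $\pm\frac12(\gamma_i+\gamma_j)$ with multiplicity $d$.
\item In $\frk k_\CC$: $\pm\frac12(\gamma_i-\gamma_j)$ with multiplicity $d$.
\end{itemize}
We choose positive compact roots compatible with $\gamma_1>\dots>\gamma_n$. For $m\in\RR^n$ we write $\gamma(m)=\sum m_j\gamma_j$. This weight is dominant if and only if $m_1\ge\dots\ge m_n$, and we then call $m$ dominant.

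Let $x_p\in i\frk b$ be defined by $\gamma_j(x_p)=1$ for $j\le p$ and $\gamma_j(x_p)=-1$ for $j>p$. Let $\frk q_p=\frk l_\CC+\frk u$ be the sum of its non-negative eigenspaces. The eigenvalues of $x_p$ are $0,\pm1$, so $\frk q_p$ is of symmetric type. For an integer $\ell\ge0$ put
\[
\lambda_\ell=\ell B(x_p,\cdot)=\frac\ell2\Big(\sum_{j\le p}\gamma_j-\sum_{j>p}\gamma_j\Big).
\]
The element $x_p$ is conjugate to $E$ over $\CC$, and $\lambda_\ell$ corresponds to $\ell\omega$. Hence $\lambda_\ell$ is the differential of a unitary character of $L=Z_G(x_p)$. It pairs with the roots of $\frk u$ to a positive multiple of $\ell$, so it is as regular as we wish when $\ell$ is large.

\textbf{From now on we assume that $dn$ is even.} This excludes only $Sp_{2n}(\RR)$ with $n$ odd.

\section{Preliminaries}

\subsection{Derived Functor Modules}

\begin{theorem}[{\cite[Theorem 5.3]{VZ84}, \cite{Vog84}}]\label{VZ}
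Let $\lambda$ be the differential of a unitary character of $L$, with $(\lambda,\alpha)\ge0$ for all roots $\alpha$ of $\frk u$. Put $\mu_0=\lambda+2\rho(\frk u\cap\frk p_\CC)$. Then $A_{\frk q}(\lambda)$ is the unique irreducible $(\frk g,K)$-module with the following properties.
\begin{enumerate}
\item Its infinitesimal character is $\lambda+\rho$.
\item It contains the $K$-type of highest weight $\mu_0$.
\item The highest weight of each of its $K$-types is $\mu_0$ plus a sum of roots of $\frk u\cap\frk p_\CC$.
\end{enumerate}
This module is unitarizable.
\end{theorem}

\subsection{Degenerate Principal Series}

For $\nu\in\RR$ and $\varepsilon\in\ZZ/2\ZZ$, let $G$ act by left translations on
\[
I(\nu,\varepsilon)=\{f\in C^\infty(G): f(gh\bar n)=|\chi(h)|^\nu\sgn(\chi(h))^\varepsilon f(g)\text{ for }h\in H,\ \bar n\in N^-\}.
\]
Integration of $f\bar f'$ over $K$ is an invariant pairing between $I(\nu,\varepsilon)$ and $I(2\varrho-\nu,\varepsilon)$. The representation $I(-\ell,\ell)$ contains the finite-dimensional representation of highest weight $\ell\omega$, which is self-dual. The infinitesimal character does not depend on $\varepsilon$. Therefore
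\begin{equation}\label{infchar}
I(\ell+2\varrho,\varepsilon)\text{ has infinitesimal character }\lambda_\ell+\rho.
\end{equation}

The space $G/P^-=K/(K\cap H)$ is the Shilov boundary of the bounded domain of $G$. The group $K$ has a character of weight $\frac12\sum\gamma_j$ which restricts to $\chi$ on $K\cap H$. So Schmid's decomposition of the functions on the Shilov boundary (\cite{Sch69}, \cite[Chapter XII]{FK94}) gives
\[
I(\nu,\varepsilon)_K=\bigoplus_{m\in(\varepsilon/2+\ZZ)^n\text{ dominant}}V_m,
\]
where $V_m$ is irreducible of highest weight $\gamma(m)$. Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$. The functions
\[
\varphi_X(k)=-B(E,\Ad(k^{-1})X),\qquad X\in\frk p_\CC,
\]
span $V_{e_1}\oplus V_{-e_n}$. The only weights of $\frk p_\CC$ in $\sum\ZZ\gamma_j$ are the $\pm\gamma_j$. Hence $\varphi_XV_m$ lies in the sum of the spaces $V_{m\pm e_j}$.

\begin{proposition}\label{pieri}
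If $m$ and $m\pm e_j$ are dominant, then for some $X$ the space $\varphi_XV_m$ has a non-zero projection to $V_{m\pm e_j}$.
\end{proposition}

\begin{proof}
The spherical polynomials $\phi_m\in V_m$ satisfy the Pieri formula \cite{Zha95}
\[
\mathrm{tr}\cdot\phi_m=\sum_j\Big(\prod_{i\ne j}\frac{y_j-y_i+d/2}{y_j-y_i}\Big)\phi_{m+e_j},\qquad y_i=m_i-\frac{di}2.
\]
The $j$-th coefficient vanishes only if $m_{j-1}=m_j$. Twisting by characters of $K$ extends the formula to all dominant $m$. The case of $m-e_j$ follows by taking adjoints.
\end{proof}

\subsection{Cohomology and the Most Continuous Spectrum}

If $\theta$ is an involution of a group $\Gamma$, then $\HH^1(\theta,\Gamma)$ is the set of $r\in\Gamma$ with $\theta(r)=r^{-1}$, modulo the action $r\mapsto zr\theta(z)^{-1}$ of $\Gamma$. For a $\theta$-stable subgroup $\Gamma'$, we denote by $\KH^1(\theta,\Gamma',\Gamma)$ the set of classes in $\HH^1(\theta,\Gamma')$ which become trivial in $\HH^1(\theta,\Gamma)$.

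Let $P_0=MAN_0$ be a minimal parabolic subgroup of $H$, with $A=\exp\frk a$ and $MA=Z_H(\frk a)$. We need the next two results only for algebraic involutions $\theta$ of $H$ which commute with $\tau$ and act by $-1$ on $\frk a$, and we state them in this case.

\begin{theorem}[{\cite[\S5.3]{Car15}}]\label{carmeli}
The open $H^\theta$-orbits in $H/P_0$ are in bijection with $\KH^1(\theta,MA,H)$.
\end{theorem}

\begin{theorem}[\cite{vdBS97,Del98,vdBS05}]\label{plancherel}
Let $\mathcal W\subseteq N_{K\cap H}(\frk a)$ represent the open $(P_0,H^\theta)$-double cosets, and let $\frk a^*_+$ be an open Weyl chamber for $H$. Then $L^2(H/H^\theta)=L^2_{mc}\oplus L'$, where
\[
L^2_{mc}\cong\bigoplus_{\zeta\in\widehat M}\int^\oplus_{i\frk a_+^*}\Ind_{P_0}^H(\zeta\otimes e^\kappa)\otimes\Big(\bigoplus_{w\in\mathcal W}\zeta^{M\cap wH^\theta w^{-1}}\Big)^*\,d\kappa.
\]
The representation $L'$ is a direct integral over countably many families of induced representations, each with fewer than $\dim\frk a$ continuous parameters.
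\end{theorem}

\section{Cohomology and Open Orbits}

An invertible element $\eta\in J$ belongs to a unique $\frk{sl}_2$-triple $(\eta,2E,\cdot)$. Let $w_\eta\in G$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under the corresponding homomorphism. Then
\[
hw_\eta h^{-1}=w_{h\eta}\quad(h\in H),\qquad w_{-\eta}=w_\eta^{-1},\qquad \Ad(w_\eta)\circ\tau|_J=Q(\eta).
\]
The element $w_\eta^2=\exp(2\pi iE)$ is central. It is not the identity, because the minuscule coweight $E$ is not in the coroot lattice.

Put $\xi=\xi_p$ and $\theta=\Ad(w_\xi)|_H$. This is an involution of $H$. It commutes with $\tau$, since $w_\xi\in K$, and it acts by $-1$ on $\frk a$.

\begin{lemma}\label{stabilizer}
The group $H^\theta$ is the stabilizer of $\xi$. The map $s(\eta)=w_\eta w_\xi^{-1}$ is an $H$-equivariant bijection from $\Omega_p$ onto the set of coboundaries $\{h\theta(h)^{-1}:h\in H\}$.
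\end{lemma}

\begin{proof}
We have $h\theta(h)^{-1}=w_{h\xi}w_\xi^{-1}$. So it suffices to show that $w_\eta=w_\xi$ implies $\eta=\xi$.

The equality gives $Q(\eta)=Q(\xi)$. Applying both sides to $e$, we get $\eta^2=e$. Thus $\eta=c-c'$ for complementary idempotents $c,c'$. The fixed space of $Q(\eta)$ is a Jordan algebra whose simple summands have the units $c$ and $c'$, one of which may be zero. The same description applies to $\xi$, so $\eta=\pm\xi$. Finally, $w_{-\xi}=w_\xi^{-1}\ne w_\xi$.
\end{proof}

\begin{proposition}\label{kernel}
The set $\KH^1(\theta,MA,H)$ is in bijection with the set of sign vectors in $\{\pm1\}^n$ with exactly $p$ positive entries.
\end{proposition}

\begin{proof}
By Lemma \ref{stabilizer}, the kernel is the set of $MA$-orbits on $\{\eta\in\Omega_p:s(\eta)\in MA\}$. The condition $s(\eta)\in MA$ means that $w_\eta$ acts by $-1$ on $\frk a$. This holds if $\eta$ is a linear combination of the $c_j$.

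Conversely, assume that $w_\eta$ acts by $-1$ on $\frk a$. Then $Q(\eta)$ commutes with $\frk a$, so it preserves each line $\RR c_j$. For $i\ne j$, let $\eta_{ij}$ be the component of $\eta$ in $J_{ij}$. Then
\[
0=\langle Q(\eta)c_j,c_i\rangle=2\langle\eta c_j,\eta c_i\rangle=\tfrac12\langle\eta_{ij},\eta_{ij}\rangle.
\]
Hence $\eta=\sum\eta_jc_j$ with $\eta_j\in\RR^\times$.

The compact group $M$ preserves each ray $\RR_{>0}c_j$, so it fixes each $c_j$. The group $A$ rescales the $c_j$ by arbitrary positive numbers. Thus the orbit of $\eta$ is determined by the signs of the $\eta_j$.
\end{proof}

\begin{corollary}\label{multiplicity}
We have
\[
L^2_{mc}(H/H^\theta)\cong\CC^{\binom np}\otimes\int^\oplus_{i\frk a^*_+}\Ind_{P_0}^H(1\otimes e^\kappa)\,d\kappa.
\]
For almost every $\kappa$, the multiplicity of $\Ind_{P_0}^H(1\otimes e^\kappa)$ in the whole of $L^2(H/H^\theta)$ is $\binom np$.
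\end{corollary}

\begin{proof}
The group $M$ fixes $\xi$ and is normalized by $\mathcal W$. So $M\cap wH^\theta w^{-1}=M$, and only the trivial $\zeta$ contributes in Theorem \ref{plancherel}. Its multiplicity is $|\mathcal W|$, which equals $\binom np$ by Theorem \ref{carmeli} and Proposition \ref{kernel}.

The representations in the integral are irreducible and pairwise inequivalent by Bruhat's theorem. Those which share an infinitesimal character with a member of one of the families in $L'$ form a set of measure zero.
\end{proof}

\section{Calculations}

In this section we find $A_{\frk q_p}(\lambda_\ell)$ inside a degenerate principal series.

\begin{lemma}\label{transition}
Let $f\in V_m\subseteq I(\nu,\varepsilon)$ and $X\in\frk p_\CC$. The component of $Xf$ in $V_{m\pm e_j}$ is $A_j^\pm(m)$ times the corresponding component of $\varphi_Xf$, where
\[
A_j^+(m)=\nu+2m_j-d(j-1),\qquad A_j^-(m)=\nu-2m_j-d(n-j).
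\]
There are no other components.
\end{lemma}

\begin{proof}
We may assume that $X\in\frk p$. Fix $k\in K$, and put $Y=\Ad(k^{-1})X$ and $Z=[E,Y]=Y_+-Y_-$. Then $Z\in\frk k$ and $Y=Z+Y_0+2Y_-$. Writing $R$ for right differentiation, we get
\[
(Xf)(k)=-(R(Y)f)(k)=\nu\varphi_X(k)f(k)-(R(Z)f)(k).
\]
For $Z'\in\frk k$ we have $(R(Z')\varphi_X)(k)=-B(Z,Z')$. Let $C$ be the Casimir operator of $K$ defined by $B$. The Leibniz rule now gives
\[
Xf=\nu\varphi_Xf+\tfrac12\big(C(\varphi_Xf)-\varphi_XCf-(C\varphi_X)f\big).
\]
By the list of roots in section 2, $C$ acts on $V_m$ by
\[
c(m)=\sum_j\big(2m_j^2+d(n+1-2j)m_j\big).
\]
In particular $C\varphi_X=(2+d(n-1))\varphi_X$. The required factor is therefore
\[
\nu+\tfrac12\big(c(m\pm e_j)-c(m)-2-d(n-1)\big)=A_j^\pm(m).\qedhere
\]
\end{proof}

Fix $p$ and $\ell$, and put
\[
a=\frac{\ell+2+d(p-1)}2,\qquad b=\frac{\ell+2+d(q-1)}2,\qquad \varepsilon\equiv2a \bmod 2.
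\]
Since $dn$ is even, $a+b$ is an integer. Let $\Lambda$ be the set of dominant $m\in(\varepsilon/2+\ZZ)^n$ with
\[
m_p\ge a,\qquad m_{p+1}\le-b.
\]
A condition on $m_0$ or on $m_{n+1}$ is to be omitted.

\begin{theorem}\label{embedding}
The space $V=\bigoplus_{m\in\Lambda}V_m$ is a submodule of $I(\ell+2\varrho,\varepsilon)_K$, and it is isomorphic to $A_{\frk q_p}(\lambda_\ell)$.
\end{theorem}

\begin{proof}
Here $\nu=\ell+2\varrho=2a+dq=2b+dp$. Let $m\in\Lambda$. For $j\le p$ we have
\[
A_j^+(m)>0,\qquad A_j^-(m)=-2(m_j-a)-d(p-j),
\]
and for $j>p$ we have
\[
A_j^-(m)>0,\qquad A_j^+(m)=2(m_j+b)-d(j-p-1).
\]
So a coefficient vanishes in just two situations: $A_p^-$ when $m_p=a$, and $A_{p+1}^+$ when $m_{p+1}=-b$. These are exactly the steps from $\Lambda$ to a dominant vector outside $\Lambda$. By Lemma \ref{transition}, $V$ is a submodule.

Let $m^0=(a,\dots,a,-b,\dots,-b)$, with $p$ entries equal to $a$. Every point of $\Lambda$ is joined to $m^0$ by steps $\pm e_j$ inside $\Lambda$. By Proposition \ref{pieri} and Lemma \ref{transition}, the action of $\frk p_\CC$ realizes each such step in both directions. The $K$-types have multiplicity one, so $V$ is irreducible.

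It remains to check the conditions of Theorem \ref{VZ}. The first is \eqref{infchar}. The roots of $\frk u\cap\frk p_\CC$ restrict to $\frac12(\gamma_i+\gamma_j)$ for $i\le j\le p$, and to $-\frac12(\gamma_i+\gamma_j)$ for $p<i\le j$. This set of roots is stable under the involution of $\frk t$ which is $1$ on $\frk b$ and $-1$ on $\frk t\cap\frk h$. So their sum vanishes on $\frk t\cap\frk h$, and we obtain
\[
\lambda_\ell+2\rho(\frk u\cap\frk p_\CC)=\gamma(m^0).
\]
This gives the second condition. For $m\in\Lambda$, the weight $\gamma(m-m^0)$ is a sum of roots $\gamma_j$ with $j\le p$ and roots $-\gamma_j$ with $j>p$. This gives the third.
\end{proof}

Let $(\pi,\Hil)$ be the unitary completion of $V$.

\begin{corollary}\label{quotient}
There is a non-zero continuous $G$-map $T:I(-\ell,\varepsilon)\to\Hil^\infty$.
\end{corollary}

\begin{proof}
The invariant pairing gives a surjection from $I(-\ell,\varepsilon)_K$ onto the Hermitian dual of $V$. This dual is isomorphic to $V$, since $V$ is unitarizable. The map extends to smooth vectors by the Casselman--Wallach theorem \cite[Chapter 11]{Wal92}.
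\end{proof}

\section{Restriction to the Siegel Parabolic Subgroup}

Identify $J$ with the open cell $NP^-/P^-$. Extension by zero embeds $C_c^\infty(J)$ in $I(-\ell,\varepsilon)$ as a $P$-stable subspace. On it, $N$ acts by translations and
\[
(hf)(x)=|\chi(h)|^\ell\sgn(\chi(h))^\varepsilon f(h^{-1}x).
\]
Put $\hat f(\eta)=\int f(x)e^{-i\langle x,\eta\rangle}dx$. Then
\begin{equation}\label{fourier}
\widehat{hf}(\eta)=|\chi(h)|^{\ell+2\varrho}\sgn(\chi(h))^\varepsilon\hat f(h^*\eta).
\end{equation}

Let $\Hil_0$ be the closure of $T(C_c^\infty(J))$ in $\Hil$. By a partition of unity, the $G$-translates of $C_c^\infty(J)$ span $I(-\ell,\varepsilon)$. Hence $\Hil_0\ne0$.

The form $(Tf,Tf')$ on $C_c^\infty(J)$ is continuous, translation invariant and positive semi-definite. By the Bochner--Schwartz theorem \cite[Chapter II, \S3]{GV64}, there is a unique positive tempered measure $\mu$ on $J$ such that
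\[
\|Tf\|^2=\int|\hat f|^2d\mu.
\]
Thus $Tf\mapsto\hat f$ extends to a unitary isomorphism $\Hil_0\cong L^2(J,\mu)$. We shall first determine $\mu$, and then show that $\Hil_0=\Hil$.

\begin{lemma}\label{measure}
The measure $\mu$ is a non-negative linear combination of the restrictions of $|\det\eta|^{\ell+\varrho}d\eta$ to the open orbits $\Omega_0,\dots,\Omega_n$.
\end{lemma}

\begin{proof}
By \eqref{fourier} and the uniqueness of $\mu$, we have
\[
\mu(hS)=|\chi(h)|^{2\ell+4\varrho}\mu(S)
\]
for every $h\in H$ and every Borel set $S$. There are finitely many $H$-orbits. The restriction of $\mu$ to each of them is relatively invariant, hence is either zero or a smooth nowhere vanishing density. On an open orbit it must be a multiple of $|\det\eta|^{\ell+\varrho}d\eta$, which transforms in the same way.

A non-open orbit contains a point $\sum_{j<n}\eta_jc_j$. This point is fixed by $h=\exp E_n$. If the orbit had positive measure, the determinant of $h$ on its tangent space at this point would be $\exp(2\ell+4\varrho)$. But the eigenvalues of $h$ on $J$ are all at least $1$, and their product is only $\exp(2\varrho)$.
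\end{proof}

\begin{lemma}\label{signature}
We have $\mu(\Omega_r)=0$ for $r\ne p$.
\end{lemma}

\begin{proof}
For $\eta\in J$, define $y_\eta\in i\frk k^*$ by $y_\eta(X)=-i\langle X_+,\eta\rangle$. If $\eta=\sum\eta_jc_j$, then $y_\eta=\frac12\sum\eta_j\gamma_j$. Consider the closed cone
\[
\mathcal C=\{\gamma(m):m_1\ge\dots\ge m_p\ge0\ge m_{p+1}\ge\dots\ge m_n\}.
\]
It contains the highest weights of all the $K$-types of $\pi$. The weight $y=y_{\xi_r}$ is dominant and lies outside $\mathcal C$, so it is not $K$-conjugate to a point of $\mathcal C$.

Choose homogeneous $K$-invariant polynomials $F_1,\dots,F_u$ on $i\frk k^*$ which separate the orbits, with $F_1$ the square of the norm. Let $D_k$ be the degree of $F_k$, and put
\[
F=\sum_k|F_k-F_k(y)|^2.
\]
This function is proper and has no zero on $\mathcal C$. Hence $F\ge2\delta$ on $\mathcal C$ for some $\delta>0$.

Let $z_k$ be a central element of $U(\frk k_\CC)$ with symbol $F_k$. It acts on $V_m$ by a scalar
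\[
z_k(m)=F_k(\gamma(m))+O\big((1+|m|)^{D_k-1}\big).
\]
We claim that for all large $t$,
\[
\sum_k|t^{-D_k}z_k(m)-F_k(y)|^2\ge\delta\qquad\text{for every }m\in\Lambda.
\]
Indeed, if the constant $R$ is large enough, the term $k=1$ alone suffices for $|m|\ge Rt$. For $|m|\le Rt$, the sum differs from $F(\gamma(m)/t)$ by $O(1/t)$. It follows that for large $t$ and every $v\in\Hil^\infty$,
\begin{equation}\label{gap}
\sum_k\big\|\big(t^{-D_k}\pi(z_k)-F_k(y)\big)v\big\|^2\ge\delta\|v\|^2.
\end{equation}

Let $a_t=\exp(-(\log t)E)$. Then $\Ad(a_t^{-1})X=tX_++X_0+t^{-1}X_-$. Therefore $t^{-D_k}\Ad(a_t^{-1})z_k$ is a polynomial in $1/t$ with coefficients in $U(\frk g_\CC)$. Its constant term is the image of $F_k$ in $S(\frk n_\CC)$ under $X\mapsto X_+$. This term acts on $\hat f$ as multiplication by $F_k(y_\eta)$.

Now apply \eqref{gap} to $v=\pi(a_t)Tf$, with $f\in C_c^\infty(J)$, and let $t\to\infty$. We obtain
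\[
\int F(y_\eta)|\hat f(\eta)|^2d\mu(\eta)\ge\delta\int|\hat f(\eta)|^2d\mu(\eta).
\]
Since $\mu$ is tempered, this inequality extends to all Schwartz functions $f$. So $F(y_\eta)\ge\delta$ on the support of $\mu$. But $F(y_{\xi_r})=0$, so $\xi_r$ is not in the support. By Lemma \ref{measure}, $\mu(\Omega_r)=0$.
\end{proof}

After rescaling $T$, we may thus assume that $\mu$ is the restriction of $|\det\eta|^{\ell+\varrho}d\eta$ to $\Omega_p$. Put $U=\{x\in J:\langle x,c_n\rangle\ne0\}$.

\begin{lemma}\label{dense}
The space $T(C_c^\infty(U))$ is dense in $\Hil_0$.
\end{lemma}

\begin{proof}
Let $\phi\in L^2(J,\mu)$ be orthogonal to $\hat f$ for all $f\in C_c^\infty(U)$. Let $\psi$ be equal to $\bar\phi\,|\det|^{\ell+\varrho}$ on $\Omega_p$ and to zero elsewhere. Then $\psi$ is locally integrable and tempered, and its Fourier transform is supported on the hyperplane $\langle x,c_n\rangle=0$.

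A tempered distribution has finite order, so this Fourier transform is annihilated by a power of $\langle x,c_n\rangle$. Hence, on almost every line parallel to $c_n$, the function $\psi$ agrees almost everywhere with a polynomial.

On almost every such line, $\det$ is a non-constant affine function, so it changes sign. Since $\det$ has constant sign on $\Omega_p$, the function $\psi$ vanishes on a half-line. Therefore $\psi=0$, and so $\phi=0$.
\end{proof}

\begin{theorem}\label{restriction}
We have $\Hil_0=\Hil$. Consequently,
\[
\pi|_H\cong L^2(H/H^\theta)\otimes(\sgn\chi)^\varepsilon.
\]
\end{theorem}

\begin{proof}
Let $w=\exp(\frac\pi2Z_n)$. We first show that $w$ preserves the open subset $U$ of $G/P^-$.

Let $v$ span the $P^-$-stable line in the fundamental representation of highest weight $\omega$. The cell $J$ consists of the cosets $gP^-$ for which $gv$ has a non-zero component along $v$. The extremal vector $wv$ is proportional to $c_nv$. The component of $\exp(x)v$ along it is $\langle x,c_n\rangle c_nv$. Hence $J\cap wJ=U$. Since $w^2\in H$ preserves $J$, we get $wU=U$.

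It follows that $w$ preserves $C_c^\infty(U)$. By Lemma \ref{dense}, $\pi(w)$ preserves $\Hil_0$. So does $\pi(P)$. The group $P$ is a maximal subgroup of $G$ and $w\notin P$, so $\Hil_0$ is $G$-stable. As $\pi$ is irreducible and $\Hil_0\ne0$, we have $\Hil_0=\Hil$.

Multiplication by $|\det|^{\ell/2+\varrho}$ is a unitary map from $L^2(J,\mu)$ onto $L^2(\Omega_p,|\det\eta|^{-\varrho}d\eta)$. The latter measure is $H$-invariant. By \eqref{fourier}, the action of $h$ becomes
\[
\phi(\eta)\mapsto\sgn(\chi(h))^\varepsilon\,\phi(\tau(h)^{-1}\eta).
\]
By Lemma \ref{stabilizer}, the stabilizer of $\xi_p$ for the action of $H$ through $\tau$ is $\tau(H^\theta)=H^\theta$.
\end{proof}

\section{Applications to Branching Laws}

We can now combine the cohomological count with the restriction theorem.

\begin{theorem}[Main Theorem]\label{main}
Let $J$ be a simple Euclidean Jordan algebra of rank $n\ge2$ with $dn$ even. Let $0\le p\le n$, let $\ell\ge0$ be an integer, and put $\pi=\overline{A_{\frk q_p}(\lambda_\ell)}$ and $\varepsilon=\ell+d(p-1)$.
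\begin{itemize}
\item We have $\pi|_H\cong L^2(H/H^\theta)\otimes(\sgn\chi)^\varepsilon$.
\item For almost every $\kappa\in i\frk a_+^*$, the multiplicity of $\Ind_{P_0}^H(1\otimes e^\kappa)\otimes(\sgn\chi)^\varepsilon$ in $\pi|_H$ is
\[
|\KH^1(\theta,MA,H)|=\binom np.
\]
\item The restriction $\pi|_H$ is multiplicity-free if and only if $\KH^1(\theta,MA,H)$ is trivial, that is, if and only if $p\in\{0,n\}$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion follows from Theorems \ref{embedding} and \ref{restriction}. The second then follows from Proposition \ref{kernel} and Corollary \ref{multiplicity}.

If $0<p<n$, Corollary \ref{multiplicity} shows that the commutant of $\pi|_H$ contains an algebra of matrices of size $\binom np\ge2$. If $p\in\{0,n\}$, then $H^\theta=K\cap H$ is a maximal compact subgroup of $H$, and $L^2(H/H^\theta)$ is multiplicity-free by the classical theory of Riemannian symmetric spaces.
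\end{proof}

The subalgebra $\frk q_p$ is of symmetric type and $\ell$ may be arbitrarily large. So each row of Table \ref{table} contradicts Conjecture \ref{conj}, and Theorem \ref{intro} is proved.

\begin{remark}
The failure does not come from a poor choice of components of $H$. The normalizer of $\frk h$ in $G$ contains $H$ with index $2$. A multiplicity-free representation of this normalizer has multiplicities at most $2$ on $H$, whereas $\binom np\ge3$ for $n\ge3$ and $0<p<n$. Nor can the conjecture be repaired by replacing $1$ with a larger absolute constant. For $SU(n,n)$ and $p=\lfloor n/2\rfloor$, the multiplicity is at least $2^n/(n+1)$.
\end{remark}

\begin{remark}
We make no claim about $Sp_{2n}(\RR)$ with $n$ odd. The higher multiplicities found here lie in the continuous spectrum, and we do not decide whether Conjecture \ref{conj} holds for the discrete part of the restriction.
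\end{remark}

\begin{thebibliography}{99}

\bibitem{Kob08} T. Kobayashi. Multiplicity-free theorems of the restrictions of unitary highest weight modules with respect to reductive symmetric pairs. \emph{Progr. Math.}, 255:45--109, 2008.

\bibitem{Kob11} T. Kobayashi. Branching problems of Zuckerman derived functor modules. \emph{Contemp. Math.}, 557:23--40, 2011.

\bibitem{KO03} T. Kobayashi and B. \O rsted. Analysis on the minimal representation of $O(p,q)$. II. Branching laws. \emph{Adv. Math.}, 180:513--550, 2003.

\bibitem{Kob22} T. Kobayashi. Bounded multiplicity theorems for induction and restriction. \emph{J. Lie Theory}, 32:197--238, 2022.

\bibitem{Kit21} M. Kitagawa. Uniformly bounded multiplicities, polynomial identities and coisotropic actions. arXiv preprint, 2021.

\bibitem{Car15} S. Carmeli. On the stability and Gelfand property of symmetric pairs. arXiv preprint, 2015.

\bibitem{Joh92} K. D. Johnson. Degenerate principal series on tube type domains. \emph{Contemp. Math.}, 138:175--187, 1992.

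\bibitem{Sah93} S. Sahi. Unitary representations on the Shilov boundary of a symmetric tube domain. \emph{Contemp. Math.}, 145:275--286, 1993.

\bibitem{OZ95} B. \O rsted and G. Zhang. Generalized principal series representations and tube domains. \emph{Duke Math. J.}, 78:335--357, 1995.

\bibitem{KV79a} M. Kashiwara and M. Vergne. Functions on the Shilov boundary of the generalized half plane. \emph{Lecture Notes in Math.}, 728:136--176, 1979.

\bibitem{SS90} S. Sahi and E. M. Stein. Analysis in matrix space and Speh's representation. \emph{Invent. Math.}, 101:379--393, 1990.

\bibitem{BOO96} T. Branson, G. \'Olafsson and B. \O rsted. Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup. \emph{J. Funct. Anal.}, 135:163--205, 1996.

\bibitem{KV79b} M. Kashiwara and M. Vergne. $K$-types and singular spectrum. \emph{Lecture Notes in Math.}, 728:177--200, 1979.

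\bibitem{FK94} J. Faraut and A. Kor\'anyi. \emph{Analysis on symmetric cones}. Oxford University Press, 1994.

\bibitem{VZ84} D. A. Vogan and G. J. Zuckerman. Unitary representations with non-zero cohomology. \emph{Compositio Math.}, 53:51--90, 1984.

\bibitem{Vog84} D. A. Vogan. Unitarizability of certain series of representations. \emph{Ann. of Math. (2)}, 120:141--187, 1984.

\bibitem{Sch69} W. Schmid. Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen R\"aumen. \emph{Invent. Math.}, 9:61--80, 1969.

\bibitem{Zha95} G. Zhang. Some recurrence formulas for spherical polynomials on tube domains. \emph{Trans. Amer. Math. Soc.}, 347:1725--1734, 1995.

\bibitem{vdBS97} E. P. van den Ban and H. Schlichtkrull. The most continuous part of the Plancherel decomposition for a reductive symmetric space. \emph{Ann. of Math. (2)}, 145:267--364, 1997.

\bibitem{Del98} P. Delorme. Formule de Plancherel pour les espaces sym\'etriques r\'eductifs. \emph{Ann. of Math. (2)}, 147:417--452, 1998.

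\bibitem{vdBS05} E. P. van den Ban and H. Schlichtkrull. The Plancherel decomposition for a reductive symmetric space. II. Representation theory. \emph{Invent. Math.}, 161:567--628, 2005.

\bibitem{Wal92} N. R. Wallach. \emph{Real reductive groups II}. Academic Press, 1992.

\bibitem{GV64} I. M. Gelfand and N. Ya. Vilenkin. \emph{Generalized functions}, volume 4. Academic Press, 1964.

\end{thebibliography}

\end{document}
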